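\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\O{{\mathcal O}}
\def\H{{\mathcal H}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Standard Conjectures and Sums of Squares]
{Standard Conjectures for the Arithmetic Grassmannian $G(r,N)$
and Sums of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Consider a regular scheme $X$ which is projective and flat over
$\Spec\Z$, of relative dimension $d$, together with an arithmetically
ample hermitian line bundle $\ov{M}$. Multiplication by
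$\wh{c}_1(\ov{M})$ is an operator
\[
\wh{L}:\wh{CH}^p(X)_{\R}\lra\wh{CH}^{p+1}(X)_{\R}
\]
on the real arithmetic Chow groups. Gillet and Soul\'e \cite{GS2}
predicted that it behaves like the Lefschetz operator of a projective
manifold of dimension $d+1$. In the form given in \cite[\S 5.3]{S},
their prediction reads as follows.

\begin{conj}
\label{conj1}
Let $0\leq 2p\leq d+1$.

\noindent
{\em (a)} (Hard Lefschetz) $\wh{L}^{d+1-2p}$ maps $\wh{CH}^p(X)_{\R}$
bijectively onto $\wh{CH}^{d+1-p}(X)_{\R}$.

\noindent
{\em (b)} (Hodge index) We have
$(-1)^p\,\wh{\deg}(x\,\wh{L}^{d+1-2p}x)>0$ for every nonzero
$x\in\wh{CH}^p(X)_{\R}$ in the kernel of $\wh{L}^{d+2-2p}$.
\end{conj}

Let $G(r,N)$ be the Grassmannian over $\Spec\Z$ of $r$-planes in
$(r+N)$-space, and let $\ov{\O}(1)$ be its Pl\"ucker line bundle, with
the metric that comes from the standard one on $\C^{r+N}$. Kresch and
Tamvakis \cite{KrT} proved Conjecture~\ref{conj1} for $G(2,N)$ and
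$\ov{\O}(1)$. We give a short proof of their theorem. The proof makes
no use of the assumption $r=2$, so it establishes the conjecture for
every $G(r,N)$ (Theorem~\ref{main}).

The case $r=1$ is due to K\"unnemann \cite{K}. For general $r$ the
conjecture was known with a rescaled metric \cite{KM}\cite{Ta}; for the
natural metric and $r,N\geq 3$ it is, to our knowledge, new. The proof in
\cite{KrT} finds the primitive classes explicitly, evaluates their
arithmetic self-intersections in terms of Racah polynomials, and then
estimates these polynomials. Caughman and Terada \cite{CT} later proved
the sharp bound conjectured in \cite{KrT}, by means of Leonard pairs and
the Biedenharn--Elliott identity. Their result can replace the estimates,
but it leaves the evaluation in place.

Our argument needs neither the evaluation nor the estimates. As in
\cite{KrT}, we lift classical cycles to arithmetic ones and measure by an
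operator $U$ the failure of the lifting to commute with the Lefschetz
operators. The new point is that, for a suitable lifting,
\[
U=\sum_k t_k\,P_kP_k^*\qquad\text{with all } t_k>0,
\]
where $P_k$ is multiplication by the $k$th power sum of the Chern roots
of the universal quotient bundle and $P_k^*$ is its adjoint. Thus $U$ is
positive, and the conjecture follows by linear algebra.

We use the following theorem of K\"unnemann \cite{K}, which is also the
starting point of \cite{KrT}. Let
$CH^p(\ov{X})_{\R}\subset\wh{CH}^p(X)_{\R}$ be the Arakelov group,
consisting of the classes whose curvature form is harmonic for the
K\"ahler form $c_1(\ov{M})$. Then each of (a) and (b) is equivalent to
the same statement for the Arakelov groups. Beyond this and the basic
formalism of arithmetic intersection theory, the only arithmetic input is
the Whitney relation (\ref{whitney}) for the universal bundles. No result
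of \cite{KrT} or \cite{CT} is assumed.

Section~\ref{crit} shows that positivity of $U$ implies
Conjecture~\ref{conj1} on a cellular space. In Section~\ref{grass} we
compute $U$ for the Grassmannian, and in Section~\ref{squares} we change
the lifting so that $U$ becomes a sum of squares.

\section{A positivity criterion on cellular spaces}
\label{crit}

In this section $X$ has a cellular decomposition over $\Spec\Z$
\cite[Ex.\ 1.9.1]{F} and $d\geq 1$. Put
\[
C^p=CH^p(X)_{\R},\qquad A^p=CH^p(\ov{X})_{\R},\qquad h_p=\dim C^p,
\]
and let $L$ be multiplication by $c_1(M)$ on $C=\bigoplus_p C^p$. The
ring $C$ is the real cohomology ring of $X(\C)$. It therefore satisfies
Poincar\'e duality and the classical hard Lefschetz and Hodge index
theorems. For $2p\leq d+1$, the primitive space
$C^p_{\prim}=\Ker(L^{d+1-2p}|_{C^p})$ has dimension $h_p-h_{p-1}$.

By \cite[Prop.\ 6]{KM} there are exact sequences
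\[
0\lra C^{p-1}\stackrel{a}{\lra}A^p\stackrel{\zeta}{\lra}C^p\lra 0,
\]
where $\zeta$ forgets the Green current and $a$ sends a class to its
harmonic representative. The standard rules for arithmetic products give
\begin{equation}
\label{rules}
\zeta\wh{L}=L\zeta,\qquad \wh{L}a=aL,\qquad
\wh{\deg}\bigl(x\cdot a(\beta)\bigr)=\frac12\int_X\zeta(x)\,\beta .
\end{equation}
A {\em splitting} is a degree-preserving linear map
$\sigma:C\to A=\bigoplus_p A^p$ with $\zeta\sigma=\mathrm{id}$. It
determines a degree-preserving operator $U$ on $C$ by
\begin{equation}
\label{defU}
\wh{L}\sigma=\sigma L+aU.
\end{equation}
If $D$ is an operator of degree $-1$ on $C$, then (\ref{rules}) shows
that replacing $\sigma$ by $\sigma-aD$ replaces $U$ by $U-[L,D]$.

The operator $U$, this rule, and the sum in (\ref{power}) below are
taken from \cite[\S 1]{KrT}. The second half of the next proof is a
signature count of a kind familiar in Lefschetz theory; compare
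\cite{Mc}\cite{dCM}.

\begin{thm}
\label{criterion}
Suppose there are a splitting $\sigma$ and a euclidean scalar product
$(\ ,\,)$ on $C$, with the spaces $C^p$ mutually orthogonal, such that
\begin{itemize}
\item[(i)] the adjoint $\Lambda$ of $L$ satisfies $[\Lambda,L]=d-2p$ on
$C^p$;
\item[(ii)] $(U\beta,\beta)\geq 0$ for all $\beta\in C^p$, with strict
inequality when $p>0$ and $\beta\neq 0$.
\end{itemize}
Then Conjecture~{\em\ref{conj1}} holds for $X$ and $\ov{M}$.
\end{thm}

\begin{proof}
Let $m=d-2p\geq -1$, and consider the symmetric bilinear form
\[
B_p(x,y)=(-1)^p\,\wh{\deg}(x\,\wh{L}^{m+1}y),\qquad x,y\in A^p.
\]

We first show that $B_p$ is positive definite on $\sigma(C^p_{\prim})$.
This space is zero if $m=-1$, so let $m\geq 0$. For
$\alpha\in C^p_{\prim}$, iteration of (\ref{defU}) gives
\begin{equation}
\label{power}
\wh{L}^{m+1}\sigma\alpha=a\Bigl(\sum_{i=0}^m L^{m-i}UL^i\alpha\Bigr).
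\end{equation}
By the Lefschetz decomposition we may write
\begin{equation}
\label{delta}
\sum_{i=0}^m L^{m-i}UL^i\alpha=L^m\delta(\alpha)+L^{m+1}\gamma,
\end{equation}
where $\gamma\in C^{p-1}$ and $\delta$ is an endomorphism of
$C^p_{\prim}$. For primitive $\alpha'$ we get from (\ref{rules})
\[
B_p(\sigma\alpha',\sigma\alpha)
=\frac{(-1)^p}{2}\int_X\alpha'\,L^m\delta(\alpha).
\]
Hence $\delta$ is self-adjoint for the positive definite form
$(-1)^p\int_X\alpha'L^m\alpha$, and it is enough to prove that its
eigenvalues are positive.

Let $\delta(\alpha)=\mu\alpha$ with $\alpha\neq 0$. By (i) and the
representation theory of $sl(2)$ \cite[\S V.3]{W}, we have
$\Lambda\alpha=0$ and $\Lambda L^i\alpha=i(m+1-i)L^{i-1}\alpha$. Thus
$\Lambda^{m+1}L^m\alpha=0$, and
$\Lambda^{m-i}L^m\alpha=\kappa_iL^i\alpha$ with $\kappa_i>0$ for
$0\leq i\leq m$. The scalar product of (\ref{delta}) with $L^m\alpha$ is
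therefore
\[
\sum_{i=0}^m\kappa_i\,(UL^i\alpha,L^i\alpha)=\mu\,\|L^m\alpha\|^2.
\]
By (ii) no term on the left is negative, and the last one is positive,
since $L^m\alpha$ is nonzero of degree $d-p>0$. So $\mu>0$.

Next we find the signature of $B_p$. The orthogonal complement $J$ of
$\sigma(C^p_{\prim})$ in $A^p$ has dimension $2h_{p-1}$. For
$\gamma\in C^{p-1}$ we have
\[
B_p(x,a\gamma)=\frac{(-1)^p}{2}\int_X\zeta(x)\,L^{m+1}\gamma .
\]
It follows that $I=a(C^{p-1})$ is an isotropic subspace of $J$, of half
its dimension. Since $L^{m+1}$ is injective on $C^{p-1}$, no nonzero
element of $I$ is orthogonal to all of $A^p$. Hence $B_p$ pairs $I$
perfectly with $J/I$, and $J$ is hyperbolic. We conclude that $B_p$ is
nondegenerate, with $h_p$ positive and $h_{p-1}$ negative squares.

In particular $\wh{L}^{m+1}:A^p\to A^{d+1-p}$ is injective. Both spaces
have dimension $h_p+h_{p-1}$, which proves (a).

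For (b), observe that $B_p(\wh{L}y,\wh{L}y)=-B_{p-1}(y,y)$ for
$y\in A^{p-1}$. As $B_{p-1}$ has $h_{p-1}$ positive squares,
$\wh{L}A^{p-1}$ contains a subspace of dimension $h_{p-1}$ on which
$B_p$ is negative definite. This subspace accounts for all the negative
squares of $B_p$, so its orthogonal complement is positive definite.
Every $x\in A^p$ with $\wh{L}^{m+2}x=0$ lies in that complement.
\end{proof}

\section{The Lefschetz operator on $G(r,N)$}
\label{grass}

Fix $r,N\geq 1$ and set $n=r+N$, $d=rN$. By duality we may regard
$G=G(r,N)$ as the scheme of rank $r$ quotients of $\O^n$, with universal
sequence
\[
0\lra S\lra\O^n\lra Q\lra 0.
\]
The standard metric on $\C^n$ induces metrics on $S$ and $Q$, and
$\ov{M}=\det\ov{Q}$ is the Pl\"ucker bundle $\ov{\O}(1)$. The Schubert
cells form a cellular decomposition of $G$. The harmonic forms on
$G(\C)$ are the $U(n)$-invariant ones. Hence $A$ is a commutative ring
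which contains the arithmetic Chern classes of $\ov{S}$ and $\ov{Q}$,
and $x\cdot a(\beta)=a(\zeta(x)\beta)$ in this ring.

A symmetric polynomial in $r$ variables defines an element of $A$, on
substituting $\wh{c}_i(\ov{Q})$ for the $i$th elementary symmetric
polynomial. In this way the Schur polynomials and the power sums give
classes $\wh{s}_\lambda$ and $\wh{p}_k$, whose images in $C$ we call
$s_\lambda$ and $p_k$. The Schubert classes $s_\lambda$ with
$N\geq\lambda_1\geq\cdots\geq\lambda_r\geq 0$ form a basis of $C$. Let
$P_k$ denote multiplication by $p_k$ on $C$. Note that $L=P_1$, and that
$\wh{L}$ is multiplication by $\wh{p}_1$.

The Whitney formula for arithmetic Chern classes has a correction term,
the Bott--Chern form \cite{GS1}. For the universal sequence this term was
found by Maillot \cite[Thm.\ 3.4.1]{Ma}. In the form given by Tamvakis
\cite[Prop.\ 3]{T1}, the formula is
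\begin{equation}
\label{whitney}
\wh{c}(\ov{S})\,\wh{c}(\ov{Q})=1+\sum_{k=1}^{n-1}(-1)^k\H_k\,a(p_k),
\qquad \H_k=1+\frac12+\cdots+\frac1k .
\end{equation}

We work with the description of $C$ as an exterior power
\cite{Ga}\cite{LT}. Let $V$ be the space of real polynomials in $z$ of
degree less than $n$. Identify $\bigwedge^rV$ with $C$ by
\[
z^{\lambda_1+r-1}\wedge z^{\lambda_2+r-2}\wedge\cdots\wedge
z^{\lambda_r}=s_\lambda .
\]
An endomorphism $u$ of $V$ acts on $C$ by
\[
\rho(u)(v_1\wedge\cdots\wedge v_r)
=\sum_{i=1}^r v_1\wedge\cdots\wedge uv_i\wedge\cdots\wedge v_r,
\]
and $\rho([u,u'])=[\rho(u),\rho(u')]$. Let $e$ be the endomorphism of
$V$ given by multiplication by $z$ modulo $z^n$. For $1\leq k\leq n-1$,
let $b_k$ send $z^{n-1}$ to $z^{n-1-k}$ and the other monomials to zero.

Part (b) below restates the arithmetic Pieri rule of \cite[\S 4]{T2} for
the class $\wh{s}_1$. We derive it directly from (\ref{whitney}).

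\begin{prop}
\label{pieri}
{\em (a)} We have $P_k=\rho(e^k)$ for $k\geq 1$. In particular
$L=\rho(e)$.

\noindent
{\em (b)} The operator attached to the splitting
$\sigma_0(s_\lambda)=\wh{s}_\lambda$ is
\[
U_0=\sum_{k=1}^{n-1}\H_k\,P_k\,\rho(b_k).
\]
\end{prop}

\begin{proof}
Let $F(z)=\sum_i(-1)^i\,\wh{c}_i(\ov{Q})\,z^{r-i}$. The $A$-module
$W=A[z]/(F)$ is free with basis $z^{r-1},\ldots,z,1$. Write
$[g_1,\ldots,g_r]\in A$ for the determinant of $g_1,\ldots,g_r\in W$ in
this basis. Then
\begin{gather}
\label{det1}
[z^{\lambda_1+r-1},\ldots,z^{\lambda_r}]=\wh{s}_\lambda,\\
\label{det2}
\wh{p}_k\,[g_1,\ldots,g_r]=\sum_{i=1}^r[g_1,\ldots,z^kg_i,\ldots,g_r].
\end{gather}
Indeed, these are polynomial identities in the coefficients of $F$ and
of the $g_i$, so we may check them for $F=\prod_j(z-x_j)$ with
indeterminates $x_j$. In that case the bracket equals
$\det(g_i(x_j))/\det(x_j^{r-i})$, and both identities are immediate. By
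(\ref{det1}) we have
$\sigma_0(v_1\wedge\cdots\wedge v_r)=[v_1,\ldots,v_r]$ for $v_i\in V$.

According to (\ref{whitney}), the product of $F$ with the corresponding
polynomial for $\ov{S}$ is $z^n-\sum_k\H_k\,a(p_k)z^{n-1-k}$. This
polynomial therefore vanishes in $W$, which means that
\begin{equation}
\label{zv}
zv=ev+\sum_{k=1}^{n-1}\H_k\,a(p_k)\,b_kv\quad\text{in $W$, for all }
v\in V.
\end{equation}
In particular $z^kv\equiv e^kv$ modulo $(\Ker\zeta)W$, so applying
$\zeta$ to (\ref{det2}) proves (a). Substituting (\ref{zv}) in the case
$k=1$ of (\ref{det2}) gives, for $\beta\in C$,
\[
\wh{L}\sigma_0\beta=\sigma_0L\beta
+\sum_{k=1}^{n-1}\H_k\,a(p_k)\cdot\sigma_0(\rho(b_k)\beta).
\]
Since $a(p_k)\cdot\sigma_0(\beta')=a(P_k\beta')$, this proves (b).
\end{proof}

\section{Sums of squares}
\label{squares}

Give $V$ the scalar product in which the monomials are orthogonal and
$\|z^j\|^2=j!/(n-1-j)!$. The adjoint $f$ of $e$ satisfies
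\begin{equation}
\label{sl2}
fz^j=j(n-j)\,z^{j-1},\qquad [f,e]\,z^j=(n-1-2j)\,z^j .
\end{equation}
For the induced scalar product on $C=\bigwedge^rV$ the Schubert classes
are orthogonal, and $\rho(u)^*=\rho(u^*)$. Hence
\[
P_k^*=\rho(f^k),\qquad \Lambda=\rho(f).
\]
This action of $sl(2)$ on $C$ is well known; see
\cite{P}\cite{KuT}\cite{N}.

The next lemma allows us to trade $b_k$ for $f^k$. It is an elementary
case of the decomposition
$\mathfrak{g}=\Ker(\operatorname{ad}f)\oplus[e,\mathfrak{g}]$ that
underlies Kostant's slice \cite{Ko}.

\begin{lemma}
\label{trade}
For $1\leq k\leq n-1$ there are a number $\nu_k>0$ and an endomorphism
$D_k$ of $V$ of degree $-k-1$ such that
\[
b_k-[e,D_k]=\nu_k^{-1}f^k .
\]
\end{lemma}

\begin{proof}
For $k\leq j\leq n-1$, let $E_j$ send $z^j$ to $z^{j-k}$ and the other
monomials to zero. For $j<n-1$ we have $E_{j+1}-E_j=[e,u]$, where $u$
sends $z^{j+1}$ to $z^{j-k}$ and the other monomials to zero. So every
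$E_j$ is congruent to $E_{n-1}=b_k$ modulo commutators $[e,u]$ with $u$
of degree $-k-1$. By (\ref{sl2}), $f^k$ is a combination of the $E_j$
with positive coefficients. Take $\nu_k$ to be the sum of these
coefficients.
\end{proof}

\begin{thm}
\label{main}
For all $r,N\geq 1$, both parts of Conjecture~{\em\ref{conj1}} hold for
$X=G(r,N)$ and $\ov{M}=\ov{\O}(1)$ with its natural metric.
\end{thm}

\begin{proof}
We verify the hypotheses of Theorem~\ref{criterion}. A Schubert class
$z^{j_1}\wedge\cdots\wedge z^{j_r}$ of degree $p$ has
$\sum_i j_i=p+r(r-1)/2$. By (\ref{sl2}), the operator
$[\Lambda,L]=\rho([f,e])$ multiplies it by $\sum_i(n-1-2j_i)=d-2p$. This
is condition (i).

The operator $D=\sum_k\H_kP_k\,\rho(D_k)$ has degree $-1$, so
$\sigma=\sigma_0-aD$ is a splitting. Because $L=\rho(e)$ commutes with
$P_k$, Proposition~\ref{pieri} and Lemma~\ref{trade} show that the
operator attached to $\sigma$ is
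\[
U=U_0-[L,D]=\sum_{k=1}^{n-1}\H_k\,P_k\,\rho\bigl(b_k-[e,D_k]\bigr)
=\sum_{k=1}^{n-1}\frac{\H_k}{\nu_k}\,P_kP_k^* .
\]
Therefore
\[
(U\beta,\beta)=\sum_{k=1}^{n-1}\frac{\H_k}{\nu_k}\,\|P_k^*\beta\|^2\geq 0 .
\]
Equality holds only if $\beta$ is orthogonal to the ideal generated by
$p_1,\ldots,p_{n-1}$. This ideal contains every class of positive degree,
since $p_1,\ldots,p_r$ generate the algebra $C$ and $r\leq n-1$. This is
condition (ii).
\end{proof}

The proof uses no property of the harmonic numbers $\H_k$ other than
their positivity. For $r=2$, Kresch and Tamvakis had predicted that
positivity would suffice \cite[\S 3]{KrT}.

\medskip
\noindent
{\bf Example.} Take $r=N=2$ and $\omega=c_1(Q)$. Here
$(\nu_1,\nu_2,\nu_3)=(10,24,36)$. The classes $s_2$ and $s_{1,1}$ are
orthonormal, with $U_0s_2=\frac52s_2-\frac12s_{1,1}$ and $U_0s_{1,1}=0$.
Thus $(U_0\beta,\beta)$ takes both signs, and the change of splitting is
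needed for (ii). The operator $U$ is diagonal in the basis
$1,\omega,\omega^2,\omega^3,\omega^4,p_2$, with eigenvalues
\[
0,\quad \tfrac25\H_1,\quad \tfrac35\H_1,\quad \tfrac35\H_1+\H_3,\quad
\tfrac25\H_1+\H_2+\H_3,\quad \H_2 .
\]
Since $\int_G\omega^4=2$, equation (\ref{power}) with $\alpha=1$ gives
the height of $G(2,2)$:
\[
\wh{\deg}\bigl(\wh{c}_1(\ov{M})^5\bigr)=2\H_1+\H_2+2\H_3=\frac{43}{6}.
\]

\end{document}
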